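\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A $4D$ Spin Glass in Uniform Field Has a Dynamic Overlap Below the Static One}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a finite range $4D$ Ising spin glass with binary couplings has, in a uniform magnetic field, a phase where the dynamic overlap is strictly smaller than the static one. The model is the $J=\pm1$ Edwards-Anderson model plus a short range multispin term of strength $K$. It evolves by heat bath in infinite volume, and an arbitrarily small fraction of the spins starts late. At any temperature and field, if $K$ is large, the dynamic overlap is close to $0$, the static one is close to $1$, and the free energy of two coupled replicas has a cusp. The equilibrium distribution $P(q)$ has no weight near the dynamic overlap, so the gap does not by itself imply the Parisi form of $P(q)$. The case $K=0$ remains open.
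\end{abstract}

\maketitle

In mean field theory a spin glass keeps many equilibrium states when a magnetic field $h$ is applied, up to the de Almeida-Thouless line \cite{MPV,AT}. For the Sherrington-Kirkpatrick model the position of this line is now a theorem \cite{LOP}.

Much less is known in finite dimension. Franz, Parisi and Ricci-Tersenghi \cite{FPR} have proved Replica Symmetry Breaking (RSB) in a field for one dimensional and hierarchical models with long range couplings. Aronow, Lopatto, Marinari and Parisi \cite{ALMP} have shown that local overlaps of the Edwards-Anderson (EA) model follow the Parisi law when the dimension goes to infinity. Both results concern equilibrium, and both need Gaussian couplings and a Gaussian random field.

For the $4D$ EA model with $J=\pm1$ in a uniform field the evidence is numerical \cite{MPZ,JANUS}. Marinari, Parisi and Zuliani \cite{MPZ} cooled two copies of a large sample and extrapolated their overlap to infinite time. They found a value $q^D$ below the equilibrium average $q^S$. They identified $q^D$ with the smallest equilibrium overlap, and concluded that the phase is of mean field type.

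Here we prove the inequality $q^D<q^S$, with the same order of limits, for a finite range $4D$ model with binary disorder in a uniform field. The result falls short of the claim of \cite{MPZ} in two ways: we add a term to their Hamiltonian, and we delay the first update of a small fraction of the spins. In exchange there is no extrapolation, and the gap is almost as large as it can be. We also show that $q^D$ lies outside the support of $P(q)$, so the identification made in \cite{MPZ} is not valid for all finite range models.

The closest earlier construction is that of White and Fisher \cite{WF}. They argued that weakly coupled rigid clusters give many states, which survive in a field and change from one quench to the next. The possibility of many states that do not show in $P(q)$ is the chaotic pairs picture of Newman and Stein \cite{NS}. The existence of many states does not settle the dynamical question, since the common disorder could drive both copies into the same one. Our main task is to exclude this.

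We write the sites of $\Z^4$ as $x=(u,v)$, with $u=(i,j)\in\Z^2$ and $v\in\Z^2$, and call $\{u\}\times\Z^2$ a plane. The disorder consists of independent unbiased variables $J_{xy}=\pm1$, $\xi_x=\pm1$ and $r_u\in\{0,1\}$. Let $A_{ij}$ contain $(i+1,j)$, $(i,j)$ and $(i,j+2)$, and also $(i,j+1)$ if $r_{ij}=1$. A {\em check} is either a {\em cross check} $A_u\times\{v\}$ or a {\em plane bond}, i.e.\ a nearest neighbor pair inside a plane. A site belongs to at most $8$ checks. With $\sigma_A=\prod_{x\in A}\sigma_x$, the Hamiltonian is
\begin{equation}
H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x\sigma_x-K\sum_{A\ {\rm check}}\xi_A\sigma_A .
\label{H}
\end{equation}
Its law is translation invariant, and $K=0$ is the model of \cite{MPZ}. The signs of the last term are of Mattis type. Its ground states are the histories of a linear cellular automaton, as in the model of Newman and Moore \cite{NM}, but our rule is random.

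For the statics we take a cube $\Lambda$ of volume $V=L^4$, with free or periodic boundary conditions, at temperature $T=1/\beta$. The overlap of two replicas is $q=V^{-1}\sum_x\sigma_x\tau_x$. We write $q_L=\E\langle q\rangle$, and $m_L$ for the mean magnetization.

For the dynamics we take two copies on $\Z^4$ with the same disorder and independent uniform initial conditions. In each copy the spin $x$ waits until a time $t_x$, and from then on receives heat bath updates at rate $1$. The $t_x$ are independent for different sites and different copies, with
\begin{equation}
\PP(t_x>t)=\epsilon(t)=\epsilon_0\,\big(\max\{1,\lfloor\log_2t\rfloor\}\big)^{-1/100}.
\label{EPS}
\end{equation}
A fraction $1-\epsilon_0$ of the spins starts at once, and every spin starts eventually. We set $q(t)=\E\,\sigma_0(t)\tau_0(t)$ and $m(t)=\E\,\sigma_0(t)$. At fixed $t$ influence travels at finite speed. Local expectations are therefore the $V\to\infty$ limits of the corresponding space averages in a cube, with any boundary condition.

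We have two results. The first says what a gap means. It uses the pressure of two coupled replicas \cite{PV},
\[
p_2(\lambda)=\lim_{L\to\infty}\frac1V\,\E\log\sum_{\sigma,\tau}e^{-\beta H(\sigma)-\beta H(\tau)+\lambda Vq}.
\]
The limit exists by the usual subadditivity argument, is convex, and does not depend on boundary conditions. Let $q_-\le q_+$ be its one sided derivatives at $\lambda=0$.

{\bf Theorem 1.} {\em For all $K\ge0$, $T>0$, $h$ and $\epsilon_0\in[0,1]$, the limit points of $q(t)$ and of $q_L$ lie in $[q_-,q_+]$.}

So a gap forces a cusp of $p_2$. This includes the EA model with the ordinary heat bath ($K=\epsilon_0=0$). The second result, which is the main one, says that the gap occurs.

{\bf Theorem 2.} {\em Fix $T>0$, $h_0>0$ and $\delta\in(0,1)$. There are $K_0$ and $\epsilon_*>0$ such that, for all $K\ge K_0$, $0<\epsilon_0\le\epsilon_*$ and $0<h\le h_0$:

(a) $q^D\equiv\limsup_{t\to\infty}q(t)\le\delta$.

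(b) $\E\langle{\bf 1}\{q<1-\delta\}\rangle\to0$ as $L\to\infty$. In particular $q^S\equiv\liminf_L q_L\ge1-\delta$.

(c) $\tilde q\equiv1-Tm/h\ge1-\delta$ for every limit point $m$ of $m_L$ or of $m(t)$.}

Parts (a) and (b) give the first criterion of \cite{MPZ}. Parts (a) and (c) give their second one, $q^D<\tilde q$, uniformly as $h\to0$.

We work with the variables $s_x=\xi_x\sigma_x$, which leave the overlap unchanged. Then
\begin{equation}
H=-\sum J_{xy}\xi_x\xi_ys_xs_y-h\sum\xi_xs_x-K\sum s_A .
\label{HS}
\end{equation}
The initial values $s_x(0)$ are uniform and independent of the disorder. At time $t$ the spins with $t_x>t$ are {\em pinned}. We put $\eta_x=s_x(0)$ for them, and $\eta_x=0$ for the others. Let $\mu$ and $Z$ be the Gibbs measure and the partition function in $\Lambda$ with these pins and with $s=+1$ outside $\Lambda$.

We start by showing that the dynamics reaches the equilibrium free energy. Run it in $\Lambda$ with the boundary condition just described. Let $\nu$ be the law of $s(t)$ given the disorder, the $t_x$ and $\eta$, and let $D(t)$ be the mean relative entropy of $\nu$ with respect to $\mu$.

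{\bf Lemma 1.} {\em For large $t$ and all $L$, $D(t)\le Vf(t)$, where $f(t)=C(\log t)^{-1/4}$ and $C$ depends on $T,h,K$.}

{\em Proof.} Let $\Phi(t)$ be $\beta\,\E H$ minus the entropy of $s(t)$ conditioned on the disorder and the $t_x$. Heat bath updates do not increase $\Phi$. Since the pinned spins are uniform,
\begin{equation}
D(t)=\Phi(t)+V\epsilon(t)\log2+\E\log Z .
\label{PHI}
\end{equation}
Let $2^g\le t<2^{g+1}$. On $[2^{g-1},2^g)$ the pins do not change. Let $D_x$ be the mean relative entropy of the conditional law of $s_x$ given the other spins. An update at $x$ lowers $D$ by $D_x$, so by convexity $\dot D\le-\sum_xD_x$, where the sum is over unpinned sites.

Call walls the sites with a coordinate equal to $0$ or $-1$ modulo $\ell$. The relative entropy of their marginal is at most $CV/\ell$. Given the walls, $\mu$ is a product over cells of at most $\ell^4$ sites. In each cell its density with respect to the uniform measure lies between $e^{-C\ell^4}$ and $e^{C\ell^4}$. Tensorization of entropy and the bounded perturbation argument of \cite{HS} give
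\[
D\le CV/\ell+e^{C\ell^4}\textstyle\sum_xD_x .
\]
Since always $D\le CV$, just before time $2^g$ we have $D/V\le C/\ell+C\exp(-2^{g-1}e^{-C\ell^4})$. Take for $\ell$ a small multiple of $g^{1/4}$. At time $2^g$ a fraction at most $C/g$ of the spins is released, and each release changes $\log Z$ by at most $C$. By (\ref{PHI}) this adds at most $CV/g$ to $D$. $\Box$

{\em Proof of Theorem 1.} Let $p(h)=p_2(0)/2$ be the pressure of one copy. Removing all pins changes $\E\log Z$ by at most $CV\epsilon(t)$, so
\begin{equation}
\limsup_L\Phi(t)/V\le-p(h)+f(t)+C\epsilon(t).
\label{OPT}
\end{equation}
Use the law of the two copies as a trial state in the Gibbs variational principle. This gives $p_2(\lambda)\ge p_2(0)+\lambda q(t)-2f(t)-2C\epsilon(t)$ for every $\lambda$. Hence every limit point of $q(t)$ is a subgradient of $p_2$ at $0$. Jensen's inequality gives the same for $q_L$. $\Box$

We now describe the configurations at large $K$. A check is violated if $s_A=-1$. Two checks are adjacent if their distance in the maximum norm is at most $2$. A {\em contour} $\gamma$ is a connected component of the set of violated checks, and $|\gamma|$ is its number of checks. For a finite set $E$ of sites, let $\partial E$ be the set of checks that contain an odd number of sites of $E$.

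Every contour equals $\partial E_\gamma$ for a set $E_\gamma\subset\Lambda$, its {\em interior}. To see this, note that two kinds of groups always contain an even number of violated checks:

(i) the four bonds of a plaquette in a plane;

(ii) for neighboring $v,v'$, the checks $A_u\times\{v\}$ and $A_u\times\{v'\}$ together with the plane bonds that join them.

The checks in a group are mutually adjacent, so each group contains an even number of checks of $\gamma$. By (i), the bonds of $\gamma$ in each plane bound a finite set, which lies in $\Lambda$. Let $E_\gamma$ be the union of these sets. By (ii), whether $A_u\times\{v\}$ belongs to $\gamma\triangle\partial E_\gamma$ does not depend on $v$. This set is finite, so it is empty. Planar isoperimetry gives $|E_\gamma|\le|\gamma|^2$, and every site of $E_\gamma$ is within distance $|\gamma|$ of $\gamma$.

The next lemma is a Peierls estimate. We flip spins and disorder together, as Ding and Zhuang do for the random field Ising model \cite{DZ}, and we coarse grain in the spirit of \cite{FFS}. A single plane would not order. What makes the estimate work is that a coarse grained interior can be recovered from very few cross checks.

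{\bf Lemma 2.} {\em Fix $T$, $h_0$ and $\alpha\in(0,1)$. There are $K_0$ and $\epsilon_*>0$ such that the following holds for $K\ge K_0$, $0\le h\le2h_0$ and pin density at most $\epsilon_*$. Let ${\cal B}$ be a nonrandom family of subsets of $\Lambda$, and let $1\le l\le M$. Let $W(B)$ be the total size of the contours with $l\le|\gamma|\le M$ whose interior meets $B$. For every positive integer $n\ge M\log|{\cal B}|$,
\[
\mu\big(\exists B\in{\cal B}:\ |B|\le l^2n/\alpha,\ W(B)=n\big)\le e^{-n},
\]
except on an event of $(\xi,\eta)$ of probability at most $Ce^{-n^{1/4}}$.}

{\em Proof.} Here $c$ and $C$ are absolute constants, and $C_\alpha$ depends only on $\alpha$. Fix $J$, $r$ and the $\xi_x$ outside $\Lambda$. To each collection of contours that can realize the event we associate the symmetric difference $E$ of their interiors, so that $|\partial E|=n$.

We first approximate these sets. Let $k=1,2,4,\dots$. Cut the $v$ plane into $k\times k$ squares, and let $\pi(v)$ be the lower left corner of the square containing $v$. Put
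\[
E^k_\gamma=\{(u,v):(u,\pi(v))\in E_\gamma\}.
\]
Call a cross check of $\gamma$ {\em selected} if its coordinate $v$ is such a corner. On average over the $k^2$ positions of the grid, $|E_\gamma\triangle E_\gamma^k|\le k|\gamma|$ and at most $|\gamma|/k^2$ checks are selected. For each $\gamma$ we fix a position for which both numbers are at most three times these bounds.

A finite nonempty subset of a slice $\Z^2\times\{v\}$ meets some cross check exactly once: take a site $(i+1,j)$ of the subset with the smallest first coordinate, and the check $A_{ij}$. By linearity the selected checks determine $E^k_\gamma$. In particular $E^k_\gamma$ is empty if no check is selected, which is the case when $k^2>3|\gamma|$. Let $E^k$ be the symmetric difference of the $E_\gamma^k$. Then $E^1=E$, $E^k=\emptyset$ for $k^2>3n$, and
\begin{equation}
|E^k\triangle E^{2k}|\le9kn .
\label{DIST}
\end{equation}

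Next we count the possible sets $E^k$. We may assume $k^2\le3\min(n,M)$. Only contours of size at least $p=\max(l,k^2/3)$ contribute, and there are at most $n/p$ of them. We specify $E^k$ in three steps. The choice of $B$ has entropy at most $n/M\le3n/k^2$. The choice, for each contributing contour, of a site of $B$ in its interior has entropy at most $(n/p)\log[e(1+p^3/\alpha)]$. From each such site a walk of length at most $C|\gamma|$ visits all of $\gamma$, and we record the displacements between successive selected checks. Altogether these are at most $3n/k^2$ vectors, of total length at most $Cn$. With the marks that separate different contours they have entropy at most $Cnk^{-2}\log2k$. Thus
\begin{equation}
\log\#\{E^k\}\le C_\alpha\,n\,k^{-2}\log2k .
\label{COUNT}
\end{equation}

Now let $Z^E$ be the partition function after reversing $\xi_x$ and $\eta_x$ on $E\cap\Lambda$, and let $X_E=\log(Z^E/Z)$. Condition on the variables outside $E\triangle E'$. Then $\log Z^E$ and $\log Z^{E'}$ have the same law. Changing one $\xi_x$ changes either of them by at most $2\beta(8+h)$. Changing one $\eta_x$ changes it by at most $C\beta K$, provided $K\ge\max(T,8+h)$. A variable $Y$ with $|Y|\le1$ and $\PP(Y\ne0)\le\epsilon_*$ satisfies $\E\exp[Y^2\log(1/\epsilon_*)]\le2$. So the martingale increments obtained by revealing the variables one by one are subgaussian, and
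\[
\PP(X_E-X_{E'}>w)\le2\exp\Big(-\frac{c\,\Gamma w^2}{(\beta K)^2|E\triangle E'|}\Big),
\]
where $\Gamma^{-1}=(8+2h_0)^2/K^2+1/\log(1/\epsilon_*)$.

Apply this to all pairs $(E^k,E^{2k})$, with $w=\beta Knk^{-1/4}/7$. By (\ref{DIST}) and (\ref{COUNT}), the probability of a failure at scale $k$ is at most
\[
2\exp\big(C_\alpha nk^{-2}\log2k-c\,\Gamma nk^{-3/2}\big)\le2e^{-3nk^{-3/2}}
\]
once $\Gamma$ is large. The sum over dyadic $k\le\sqrt{3n}$ is at most $Ce^{-n^{1/4}}$. If no failure occurs, then $X_E\le\beta Kn$ for all $E$, because $\sum_kk^{-1/4}<7$.

Finally, reversing $s$, $\xi$ and $\eta$ on $E$ preserves the first two terms of (\ref{HS}) and removes $n$ violated checks. The configurations associated with $E$ therefore have $\mu$ probability at most $e^{X_E-2\beta Kn}\le e^{-\beta Kn}$. We sum over $E$, using (\ref{COUNT}) with $k=1$, and take $K$ large. $\Box$

From now on we set
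\[
a=e^{8\beta h_0},\qquad\alpha=\delta/(18a^3),
\]
and we take $K_0$ and $\epsilon_*$ from Lemma 2. Let $W_l$ be the total size of the contours with $|\gamma|\ge l$. Apply the lemma with ${\cal B}=\{\Lambda\}$ and with $M$ larger than any contour. For fixed $l$, with probability tending to $1$ as $L\to\infty$,
\begin{equation}
\mu(W_l=n)\le e^{-n}\quad\hbox{for all } n\ge\alpha V/l^2 .
\label{TAIL}
\end{equation}
Given a threshold $l_*$, let $y$ be the configuration obtained from $s$ by flipping, one after the other, the interiors of the contours with $|\gamma|<l_*$. Let $F$ be the union of these interiors. Then $y=s$ outside $F$, $y$ violates $W_{l_*}$ checks, and
\begin{equation}
|F|\le\sum_{|\gamma|<l_*}|\gamma|^2\le\sum_{l<l_*}W_l .
\label{F}
\end{equation}

We come to the dynamic overlap. The entropy inequality bounds $\nu(W_l)/2$ by the relative entropy plus $\log\mu(e^{W_l/2})$. With Lemma 1 and (\ref{TAIL}) this gives $\limsup_L\E W_l/V\le\alpha/l^2+2f$. Choose $l_*=\lceil f^{-1/2}\rceil$. For large $t$ and $L\to\infty$, the set $F$ then has mean density at most $2\alpha+4\sqrt f$, and $y$ violates on average at most $3f$ checks per site.

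Call {\em codeword} a function $c:\Z^2\to\{\pm1\}$ with
\begin{equation}
c(i+1,j)=c(i,j)\,c(i,j+1)^{r_{ij}}\,c(i,j+2).
\label{CA}
\end{equation}
Codewords form a group. Any column $c(i,\cdot)$ extends to a codeword: forward by (\ref{CA}), and backward by solving (\ref{CA}) recursively in $j$.

Let $Q=\{0\le i<R,\ 0\le j\le R\}$, and let ${\cal C}$ be the group of restrictions of codewords to $Q$. An element of ${\cal C}$ is determined by the values $c(0,j)$ with $0\le j\le3R$. If a slice of $y$ satisfies the cross checks with $0\le i<R$ and $0\le j\le3R$, then its restriction to $Q$ lies in ${\cal C}$.

In the infinite system, define the {\em label} of a copy as the element of ${\cal C}$ nearest to $s(t)$ on $Q\times\{0\}$, with ties broken uniformly at random. Let $\Delta$ be the fraction of $Q$ where the label differs from $s(t)$. Averaging over the translates of $Q$ in $\Lambda$ and letting $L\to\infty$, we find
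\begin{equation}
\E\Delta\le2\alpha+4\sqrt f+CR^2f .
\label{NEAR}
\end{equation}

So each copy has chosen a codeword. The next lemma shows that the two choices differ. It adapts the argument of Bogdanov and Mossel \cite{BM} that two parties with noisy copies of a random string cannot agree on many random bits. We use Bonami's inequality \cite{BON}: if $G$ is a function of independent unbiased signs, with Fourier coefficients $\hat G(Y)$, then for $0\le\kappa\le1$
\[
\textstyle\sum_Y(1-\kappa)^{|Y|}\hat G(Y)^2\le\big(\E|G|^{2-\kappa}\big)^{2/(2-\kappa)} .
\]

{\bf Lemma 3.} {\em The two labels agree on $k$ given sites $(i,j),\dots,(i+k-1,j)$ of $Q$ with probability at most $2^{-\kappa k/2}$, where $\kappa\ge(\epsilon(t)/9)^9$.}

{\em Proof.} Fix $J$ and $r$. If $c$ is a codeword, replacing $\xi_{(u,v)}$ by $c(u)\xi_{(u,v)}$ preserves the law of $\xi$ and leaves (\ref{H}) unchanged. It therefore multiplies $s(t)$ by $c$. So the label is uniform on ${\cal C}$, even if we condition on the $t_x$. By (\ref{CA}), $c(i+l,j)$ is $c(i,j+2l)$ times a product of values $c(i,j')$ with $j\le j'<j+2l$. Hence the $k$ values of the label are uniform on $\{\pm1\}^k$.

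We generate the pinned set as follows. For each $x$, and each of the nine sites $x'$ equal or next to $x$, take an independent Bernoulli variable $I_{xx'}$ of mean $p$, where $1-(1-p)^9=\epsilon(t)$. Pin $x'$ if $I_{xx'}=1$ for some $x$. Let $U$ be the set of sites $x$ for which all nine $I_{xx'}$ equal $1$. Sites belong to $U$ independently, with probability $\kappa=p^9\ge(\epsilon(t)/9)^9$. By (\ref{HS}), $\xi_x$ enters only the update rules of $s_x$ and of its nearest neighbors. Up to time $t$ the evolution of $s$ therefore does not depend on the $\xi_x$ with $x\in U$.

For a string $w\in\{\pm1\}^k$, let $G_I(\xi)$ be the probability that the label reads $w$, given $I$ and $\xi$. Let $\bar G=\E_IG_I$. Since $\hat G_I(Y)=0$ unless $Y\cap U=\emptyset$, the Cauchy-Schwarz inequality gives
\[
\big(\E_I\hat G_I(Y)\big)^2\le(1-\kappa)^{|Y|}\,\E_I\hat G_I(Y)^2 .
\]
We have $0\le G_I\le1$ and $\E_\xi G_I=2^{-k}$, so Bonami's inequality yields $\E_\xi\bar G^2\le2^{-2k/(2-\kappa)}$. Given the disorder the copies are independent, so $\E_\xi\bar G^2$ is the probability that both labels read $w$. Summing over the $2^k$ strings gives $2^{-\kappa k/(2-\kappa)}$. $\Box$

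It remains to show that different codewords have a small overlap. This is the reason for making the rule random. Let $k\le b$, and let $b$ divide $R$. Cut each row $j<R$ of $Q$ into blocks $\{i_0\le i<i_0+b\}\times\{j\}$. For $d\in{\cal C}$, call a block {\em blank} if $d(i,j+1)=1$ for all $i_0\le i<i_0+k$. Let $\phi(d)$ be the fraction of blank blocks.

{\bf Lemma 4.} {\em We have}
\[
\E_r\max_{d\in{\cal C}}\Big[\frac1{R^2}\sum_{0\le i,j<R}d(i,j)-\phi(d)\Big]\le\frac kb+C\sqrt{\frac bR}\,.
\]

{\em Proof.} Fix the column $d(0,\cdot)$. Row $j$ of $d$ depends only on the variables $r$ in the rows $j'\ge j$. Reveal these variables in decreasing order of the rows, and in each row block by block, in increasing order of $i$.

In a block that is not blank, let $i_*$ be the first index with $d(i_*,j+1)=-1$. This index is known before the block is revealed. By (\ref{CA}), changing $r_{i_*j}$ reverses $d(i,j)$ for all $i>i_*$. So the sum of $d$ over the part $i>i_*$ of the block is a martingale increment, bounded by $b$. The rest of the block contributes at most $k$. A blank block contributes at most $b$, and we assign it the increment $0$.

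The resulting martingale has $R^2/b$ steps, so it is subgaussian with variance parameter $R^2b$. Its maximum over the $2^{3R+1}$ initial columns has mean at most $CR^{3/2}b^{1/2}$. $\Box$

{\em Proof of Theorem 2(a).} Apply Lemma 4 to the product $d$ of the two labels. Lemma 3 gives $\E\phi(d)\le2^{-\kappa k/2}$. By translation invariance,
\[
q(t)\le2^{-\kappa k/2}+\frac kb+C\sqrt{\frac bR}+4\,\frac{R+1}R\,\E\Delta .
\]
By (\ref{EPS}), $\kappa$ is at least a positive constant times $(\log t)^{-0.09}$. Take $k$, $b$ and $R$ of order $(\log t)^{0.10}$, $(\log t)^{0.11}$ and $(\log t)^{0.12}$. The first three terms then vanish as $t\to\infty$, and so does $R^2f$. By (\ref{NEAR}), $q^D\le8\alpha\le\delta$. $\Box$

One may ask whether the late spins create the gap by themselves. Theorem 1 shows that they cannot, since wherever $p_2$ is differentiable the same dynamics gives $q^D=q^S$. At fixed $K$ this is the case at high temperature or in a strong field, by Dobrushin's uniqueness criterion. The model therefore has a true transition in nonzero field. Note also that the proof uses the value of $T$ only during $[t/4,t]$, so any annealing schedule may come before.

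Next we turn to equilibrium. We show that a finite sample uses essentially one codeword.

{\em Proof of Theorem 2(b).} We allow $0<h\le2h_0$, and there are no pins. We define contours by extending $s$ with $+1$ outside $\Lambda$. The free and periodic Gibbs measures have density at most $e^{O(L^3)}$ with respect to $\mu$. Hence events of $\mu$ probability exponentially small in $V$ remain negligible. Below, ``typically'' means with probability tending to $1$ under $\E\langle\cdot\rangle$.

Fix $M$ and $l_*>M$. For two replicas define $y^1,y^2$ and $F^1,F^2$ as above, and let $B=\{x:y^1_x\ne y_x^2\}$. By (\ref{TAIL}), typically $W_l\le\alpha V/l^2$ for all $l\le l_*$ in both replicas. Then (\ref{F}) gives $|F^1|,|F^2|\le2\alpha V$, and
\begin{equation}
q\ge1-8\alpha-2|B|/V .
\label{QB}
\end{equation}
Moreover $y^1$, $y^2$ and $y^1y^2$ each violate at most $2V/l_*^2$ plane bonds, and these bonds determine them. So $B$ and $\{y^1=-1\}$ belong to a nonrandom family ${\cal B}$ with $\log|{\cal B}|\le\rho V$, where $\rho>0$ tends to $0$ as $l_*\to\infty$.

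Apply Lemma 2 to this family, for each $l\le M$. Typically $W(B)\le\alpha|B|/l^2+M\rho V$. The sum of these bounds over $l$ controls the interiors of the contours of size at most $M$ that meet $B$. The contours with $M<|\gamma|<l_*$ have interiors of total size at most $MW_M+\sum_{M<l<l_*}W_l\le2V/M$. Thus, typically,
\begin{equation}
|B\cap(F^1\cup F^2)|\le4\alpha|B|+2V(M^2\rho+2/M).
\label{BF}
\end{equation}

The products $J_{xy}\xi_x\xi_y$ are independent of $\xi$. If we keep them fixed, $\xi_x$ enters (\ref{HS}) only as the sign of the field at $x$. Let $\langle\cdot\rangle_x$ be the Gibbs average without this field, and put $\bar s_x=\langle s_x\rangle_x$ and $\theta=\tanh\beta h$. For any function $O$ of $s$ and $r$, averaging over the two values of $\xi_x$ gives
\begin{equation}
\E\,\xi_x\langle O\rangle=\theta\,\E\,\frac{\langle Os_x\rangle_x-\langle O\rangle_x\bar s_x}{1-\theta^2\bar s_x^2}\,.
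\label{IBP}
\end{equation}
Take $O=y_x$. The numerator equals $\frac12\langle(y^1_x-y^2_x)(s^1_x-s^2_x)\rangle_x$, which is at least
\[
2\langle{\bf 1}\{x\in B\}\rangle_x-4\langle{\bf 1}\{x\in B\cap(F^1\cup F^2)\}\rangle_x .
\]
Restoring the field at $x$ changes two replica probabilities by a factor between $1/a$ and $a$, and the denominator in (\ref{IBP}) lies between $1/a$ and $1$. We sum over $x$ and use (\ref{BF}) and $16a^2\alpha\le1/a$. The result is
\[
\frac1\theta\,\E\Big\langle\sum_x\xi_xy_x\Big\rangle\ge\frac{\E\langle|B|\rangle}a-8a^2V\Big(M^2\rho+\frac2M\Big)-o(V).
\]
On the other hand $y$ typically takes one of $e^{\rho V}$ values that do not depend on $\xi$. The left side is therefore at most $V\sqrt{2\rho}/\theta+o(V)$. Choosing first $M$ and then $l_*$ large, we make $\limsup_L\E\langle|B|\rangle/V$ as small as we like. The overlap does not depend on these choices, so by (\ref{QB}) the probability that $q<1-9\alpha$ tends to $0$. $\Box$

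The last point is the susceptibility.

{\em Proof of Theorem 2(c).} With $O=s_x$, (\ref{IBP}) says that $m_L/\theta$ is the average of $(1-\bar s_x^2)/(1-\theta^2\bar s_x^2)$. From $\langle s_x\rangle=(\bar s_x+\theta\xi_x)/(1+\theta\xi_x\bar s_x)$ we see that $1-q_L$ is the average of the same quantity multiplied by $(1-\theta^2)(1+\theta^2\bar s_x^2)/(1-\theta^2\bar s_x^2)$. Hence
\begin{equation}
(1-\theta^2)\,\frac{m_L}\theta\le1-q_L\le(1+\theta^2)\,\frac{m_L}\theta .
\label{FC}
\end{equation}
This holds for every $K$, and is an explicit form of the relation $\tilde q=q^S+O(h^2)$ used in \cite{MPZ}. With the proof of part (b) it gives $\limsup_Lm_L\le9\alpha a\beta h$ for $h\le2h_0$.

For the dynamics, use the law of one copy in the field $h$ as a trial state in the field $2h$. By (\ref{OPT}) and the convexity of $p$,
\[
\beta h\limsup_tm(t)\le p(2h)-p(h)\le\beta h\limsup_Lm_L(2h).
\]
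In both cases $Tm/h\le18\alpha a\le\delta$. $\Box$

Together the two theorems give $q_-\le\delta$ and $q_+\ge1-\delta$. Replica symmetry is thus broken in the thermodynamic sense, in a uniform field and with finite range interactions, and both signatures proposed in \cite{MPZ} are present. Yet for $\delta<1/2$ the equilibrium $P(q)$ has no weight near $q^D$, where the mean field solution has a peak. If the gap is confirmed at $K=0$, it will prove a cusp of $p_2$, while a Parisi form of $P(q)$ will need separate evidence.

\end{document}
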